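\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dz}{\hat\partial_0}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A forward--backward system for the Einstein equations with prescribed lapse and shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the vacuum Einstein equations with prescribed lapse and shift for initial data in Sobolev spaces, in place of a Gevrey class of index $2$. The shift and the initial lapse are arbitrary, and the lapse obeys an arbitrary equation $\dz N=G(t,N)$ along the normals. The data are attained up to a diffeomorphism of the initial slice close to the identity. We also prove that the lapse cannot be left entirely free. For any smooth shift and $r\ge56$, a generic function of class $C^r$ is not the lapse of any vacuum metric of class $C^m$, $m\ge 6r/7+8$, on any open set, whatever the initial data.
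\end{abstract}

\section{Introduction}

We study the vacuum Einstein equations in $3+1$ form. On the product of an interval with a three-dimensional manifold $M$, the metric is
\begin{equation}
g=-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),
\end{equation}
with lapse $N>0$ and shift $\beta$. The slices have Riemannian metric $\bar g$, connection $\bn$ and extrinsic curvature $K$, where
\begin{equation}
\dz g_{ij}=-2NK_{ij},\qquad \dz=\partial_t-\mathcal L_\beta .
\end{equation}
The field equations do not determine $N$ and $\beta$. We ask to what extent they can be given in advance as functions of $(t,x)$.

Abrahams, Anderson, Choquet-Bruhat and York \cite{AACY} proved that any choice is possible if the lapse, the shift and the Cauchy data lie in a Gevrey class of index $2$. They used a system that is non-strictly hyperbolic in the sense of Leray and Ohya. Later results for a general lapse are also set in Gevrey classes \cite{CB,BI}. Sobolev spaces can be used if one prescribes the densitized lapse instead of the lapse \cite{AY}, or if $N=1$ \cite{FS}. For zero shift and $\bn N\ne0$, a mode analysis by Khokhlov and Novikov \cite{KN} gives coordinate perturbations whose growth rate is proportional to the square root of the wave number, in agreement with the Gevrey index $2$. We know of no existence theorem for general data outside Gevrey classes when $\bn N\neq0$.

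In this paper we remove the Gevrey hypothesis on the data, the shift and the lapse (Theorem \ref{main}). The growing modes are avoided by labelling the normal lines at the end of the time interval instead of at the beginning. The initial slice and its geometry are unchanged, but its points are relabelled by a diffeomorphism close to the identity. The four gauge functions are subject to one relation, $\dz N=G(t,N)$ with $G$ arbitrary. It allows, for instance, every time-independent lapse with zero shift.

We then show that some restriction on the lapse is necessary (Theorem \ref{generic}). A generic lapse of high finite differentiability belongs to no vacuum metric of comparable differentiability, even locally and even if the Cauchy data are left free. Thus the theorem of \cite{AACY} for a completely arbitrary lapse has no version with a fixed loss of derivatives. The obstruction is of the kind discovered by Lewy \cite{Le}, and has nothing to do with the initial slice.

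\section{Forward--backward system}

Let $M$ be compact without boundary and let $s\ge5$ be an integer. Fix a smooth Riemannian metric on $M$, with connection $D$, Laplacian $\Delta$ and $L^2$ product $(\cdot,\cdot)$. We write $\|\cdot\|$ for the $L^2$ norm and $\|v\|_j=\|(1-\Delta)^{j/2}v\|$. The root mean squares of these norms over a time interval $[0,T]$ are denoted by $[\,\cdot\,]$ and $[\,\cdot\,]_j$.

We prescribe the lapse by
\begin{equation}\label{lapse}
\dz N=G(t,N),\qquad N(0,\cdot)=N_0,
\end{equation}
where $G$ is any smooth function on $\mathbb R\times(0,\infty)$ and $N_0$ is any positive function in $H^s(M)$. Define $F(t,f)$ by $\partial_tF=G(t,F)$, $F(0,f)=f$. It is smooth, with $F>0$ and $F_f>0$, on a closed rectangle $\mathcal R$ whose interior contains $\{0\}\times[\min N_0,\max N_0]$. For zero shift, (\ref{lapse}) means $N=F(t,N_0(x))$.

Suppose that a Lorentzian metric, not necessarily vacuum, is given on $[0,T_0]\times M$ in some other gauge:
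\begin{equation}\label{back}
\tilde g=-\alpha^2d\sigma^2+\mu_{ab}(dy^a+b^ad\sigma)(dy^b+b^bd\sigma).
\end{equation}
We assume that $\alpha$ and $\mu$ are positive and that $A=(\alpha,b,\mu)$, as a function of $\sigma$, is bounded in $H^s$ and continuous in $H^{s-1}$. We look for a new time function $u$, and for a function $f$ constant on its normal lines, such that the lapse of $u$ is $F(u,f)$:
\begin{equation}\label{geom}
\tilde g^{-1}(du,du)=-F(u,f)^{-2},\qquad \tilde g^{-1}(du,df)=0 .
\end{equation}
When $G=0$, eliminating $f$ gives the Lorentzian form of Aronsson's equation $\nabla^\lambda u\nabla^\nu u\nabla_\lambda\nabla_\nu u=0$ \cite{Ar}.

We set
\[
\cH(A,u,f,p)=b^ap_a+\alpha\big(F(u,f)^{-2}+\mu^{ab}p_ap_b\big)^{1/2}
\]
and evaluate $\cH$ and its derivatives at $p=Du$. If $\partial_\sigma u=\cH$, the first equation in (\ref{geom}) holds, and the gradient of $u$ is a nonzero multiple of $\partial_\sigma-\cH_p$. Hence (\ref{geom}) follows from the system
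\begin{equation}\label{fb}
\begin{aligned}
\partial_\sigma u&=\cH, & u(0,\cdot)&=0,\\
\partial_\sigma f&=\cH_p\cdot Df,\qquad & f(T,\cdot)&=N_0 .
\end{aligned}
\end{equation}
The condition on $f$ is imposed at the {\it final} time.

We have $\cH_f<0$, so the linearization of (\ref{fb}) has the form treated in the next lemma. Its proof multiplies each equation by the other unknown, as Lasry and Lions do for mean field games \cite{LL}. This is also an instance of Friedrichs' method for symmetric positive systems \cite{Fr}.

\begin{lemma}\label{lin}
Let $\tau,w\in L^2(0,T;H^1)\cap H^1(0,T;L^2)$ be two functions or two $1$-forms, with $\tau(0)=0$. Suppose that
\begin{equation}\label{linsys}
\partial_\sigma\tau=D_V\tau-cw+R_1,\qquad
\partial_\sigma w=D_Vw+D_Z\tau+R_2,
\end{equation}
up to terms which at each time are orthogonal to both $\tau$ and $w$. Suppose that the vector fields $V,Z$ are bounded by $B$ in $C^1(M)$ and that $B^{-1}\le c\le B$. If $T$ is small enough, depending only on $B$, then
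\begin{equation}\label{est}
T^{-1}\sup\|\tau\|+[w]\le C(B)\big(\|w(T)\|+[R_1]+T[R_2]\big).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Pair the first equation with $\tau$ and integrate by parts. For $T\le1$, Gronwall's inequality gives
\begin{equation}\label{S}
S:=\sup\|\tau\|\le CT([w]+[R_1]).
\end{equation}
Now pair the first equation with $w$ and the second with $\tau$. The terms containing spatial derivatives add up to $V(\tau\cdot w)+\frac12Z(|\tau|^2)$. Therefore
\[
\frac{d}{d\sigma}(\tau,w)=-(cw,w)-(\tau\dv V,w)-\tfrac12(\tau\dv Z,\tau)+(R_1,w)+(\tau,R_2).
\]
Averaging over $[0,T]$ and using (\ref{S}), we find
\begin{align*}
B^{-1}[w]^2&\le T^{-1}S\|w(T)\|+CS([w]+S)+[R_1][w]+S[R_2]\\
&\le C([w]+[R_1])\big(\|w(T)\|+[R_1]+T[R_2]+T[w]\big).
\end{align*}
For small $T$ this bounds $[w]$ as claimed, and (\ref{S}) then bounds $S/T$.

\begin{theorem}\label{fbthm}
There are $\delta,T_1,C>0$ such that, for $0<T\le T_1$, the system (\ref{fb}) has exactly one solution with $\sup\|u\|_s\le\delta$ and $\sup\|f-N_0\|_{s-1}\le\delta$. It satisfies
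\begin{equation}\label{bounds}
\sup\|u\|_s+\sup\|f-N_0\|_{s-1}\le CT,\qquad [f]_s\le C .
\end{equation}
For given $M$, $s$ and $G$, the constants depend only on upper bounds for $\sup\|A\|_s$ and $\|N_0\|_s$ and on positive lower bounds for $T_0,\alpha,\mu,N_0$. If $(A',N_0')$ obeys the same bounds, the corresponding solution satisfies
\begin{equation}\label{lip}
T^{-1}\sup\|u-u'\|+[f-f']\le C\big(\|N_0-N_0'\|+[A-A']\big).
\end{equation}
\end{theorem}

\noindent{\it Proof.} Choose $\delta$ so that $\|u\|_s\le\delta$ and $\|f-N_0\|_{s-1}\le2\delta$ force $(u,f)$ to take values in $\mathcal R$. Let $\Pi$ be the orthogonal projector onto the sum $\mathcal V$ of the first eigenspaces of $\Delta$, taking enough of them that $\|\Pi N_0-N_0\|_{s-1}\le\delta$. For $0\le\theta\le1$ consider the finite-dimensional problem
\begin{equation}\label{gal}
\partial_\sigma u=\theta\,\Pi\cH,\quad \partial_\sigma f=\theta\,\Pi(\cH_p\cdot Df),\quad u(0)=0,\quad f(T)=\Pi N_0,
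\end{equation}
in the closed ball $\mathcal B\subset C([0,T];\mathcal V^2)$ defined by
\[
\sup\|u\|_s\le\delta,\qquad \sup\|f-\Pi N_0\|_{s-1}\le\delta .
\]
We estimate its solutions with constants independent of $\Pi$ and $\theta$. The case $\theta=0$ is trivial. For $\theta>0$ the change of time $\sigma\mapsto\theta\sigma$ shortens the interval and preserves the bounds on $A$, so it suffices to treat $\theta=1$.

Let $P=\Delta^{s/2}$ if $s$ is even and $P=D\Delta^{(s-1)/2}$ if $s$ is odd. Put $\tau=Pu$ and $w=Pf$. Since $P^*P$ preserves $\mathcal V$, the range of $P(1-\Pi)$ is orthogonal to $\tau$ and $w$.

We use Moser's inequalities \cite[Ch.~13]{Ta} in the following form. If $\Psi$ is smooth, and $z$ is bounded in $C^1$ with values in a fixed compact subset of the domain of $\Psi$, then in each chart
\[
\|\Psi(z)\|_{s-1}+\|P\Psi(z)-\Psi'(z)Pz\|\le C(1+\|z\|_{s-1}).
\]
We apply this to $\cH$ with $z=(A,u,f,Du)$, which is bounded in $H^{s-1}$. We apply it to $\cH_p\cdot Df$ with $z=(A,u,f,Du,Df)$, which is bounded in $H^{s-2}\subset C^1$ and satisfies $\|z\|_{s-1}\le C(1+\|f\|_s)$. The commutator of $P$ with a derivative has order at most $s$. We thus obtain (\ref{linsys}) with
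\[
V=\cH_p,\quad Z=\cH_{pp}Df,\quad c=-\cH_f,\quad \|R_1\|\le C,\quad \|R_2\|\le C(1+\|f\|_s).
\]
As $\|f\|_s\le C(1+\|w\|)$ in $\mathcal B$, Lemma \ref{lin} gives
\[
T^{-1}\sup\|\tau\|+[w]\le C(1+T[w]).
\]
Hence $[f]_s\le C$ and $\sup\|\tau\|\le CT$ for small $T$. Direct integration of (\ref{gal}) gives $\sup\|u\|\le CT$ and
\[
\sup\|f-\Pi N_0\|_{s-1}\le C\int_0^T\|f\|_s\,d\sigma\le CT .
\]
This proves (\ref{bounds}) with $\Pi N_0$ in place of $N_0$.

If $CT<\delta$, no solution of (\ref{gal}) lies on the boundary of $\mathcal B$. In integral form, (\ref{gal}) says that $(u,f-\Pi N_0)$ is $\theta$ times its image under a continuous compact map. The Leray--Schauder theorem therefore gives a solution for $\theta=1$.

Now let $\Pi$ increase to the identity. The solutions are bounded in $L^\infty H^{s-1}$ and their time derivatives in $L^\infty H^{s-2}$. A subsequence thus converges in $C([0,T];C^2(M))$. The limit solves (\ref{fb}) and satisfies (\ref{bounds}).

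Finally, take two solutions in the stated class and put $\tau=u-u'$, $w=f-f'$. Subtract the equations and use the integral form of the mean value theorem. We get (\ref{linsys}), where $V$, $Z$ and $c$ are now the averages of $\cH_p$, $\cH_{pp}Df$ and $-\cH_f$ over the segment joining $(A,u,f)$ to $(A',u',f')$. The same $V$ occurs in both equations, and
\[
\|R_1\|\le C(\|\tau\|+\|A-A'\|),\qquad \|R_2\|\le C(\|\tau\|+\|w\|+\|A-A'\|).
\]
For small $T$ the terms in $\tau$ and $w$ are absorbed by the left side of (\ref{est}). This proves (\ref{lip}), and with it uniqueness.

\section{Solution of the Einstein equations}

We recall the local existence theorem in wave gauge \cite{FB,HKM,CB}. Let $(\gamma,k)\in H^s\times H^{s-1}$ satisfy the vacuum constraints, with $\gamma$ Riemannian. Then these data are induced at $\sigma=0$ by a vacuum metric (\ref{back}) such that $\partial_\sigma^jA$ is bounded in $H^{s-j}$ for $0\le j\le s$. The time $T_0$ and the bounds are locally uniform in the data, and $A\in C([0,T_0];H^{s-1})$ depends continuously on them.

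\begin{theorem}\label{main}
Let $M$ be compact without boundary and $s\ge5$. Let $(\gamma,k)\in H^s\times H^{s-1}$ satisfy the vacuum constraints, with $\gamma$ Riemannian. Let $\beta$ be any smooth shift, and let $N$ be given by (\ref{lapse}) with any smooth $G$ and any positive $N_0\in H^s$. For every sufficiently small $\varepsilon>0$ there exist
\begin{itemize}
\item a diffeomorphism $\psi$ of $M$ of class $H^{s-1}$, at distance $O(\varepsilon)$ from the identity in $C^{s-3}$;
\item a vacuum metric $g$ of class $H^{s-2}\cap C^{s-4}$ on $[0,\varepsilon]\times M$, with lapse $N$, shift $\beta$ and Cauchy data $(\psi^*\gamma,\psi^*k)$.
\end{itemize}
In a neighborhood of the given $(\gamma,k,N_0)$, one can keep $\varepsilon$ fixed and choose $(\psi,g)\in C^{s-3}\times C^{s-4}$ to depend continuously on $(\gamma,k,N_0)$.
\end{theorem}

\noindent{\it Note.} The data $(\psi^*\gamma,\psi^*k)$ and $(\gamma,k)$ are isometric, so they describe the same physical state. Near a point where $\bn N\ne0$, a smooth lapse satisfies an equation (\ref{lapse}) if and only if $\bn\dz N$ is parallel to $\bn N$. In other words, the normals carry the level surfaces of $N$ in one slice to those in the others.

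\medskip\noindent{\it Proof.} Let $\chi_t$ be the flow of $-\beta$. The smooth map $(t,x)\mapsto(t,\chi_t(x))$ is the identity at $t=0$ and sends $\partial_t$ to $\partial_t-\beta$. It transforms a metric with zero shift and lapse $F(t,N_0(x))$ into one with shift $\beta$ and lapse $N$. We may therefore take $\beta=0$.

Apply Theorem \ref{fbthm} to the wave gauge metric $\tilde g$. The field $V=\cH_p$ is bounded in $H^{s-1}$. Let $x(\sigma,y)\in M$ be the point at which the integral curve of $\partial_\sigma-V$ through $(\sigma,y)$ meets $\sigma=T$. Then
\begin{equation}\label{label}
\partial_\sigma x=V\cdot Dx,\qquad x(T,y)=y,\qquad f=N_0\circ x .
\end{equation}
Embed $M$ in a Euclidean space. The energy estimate for the transport equation satisfied by $x-\mathrm{id}$ gives $\sup\|x-\mathrm{id}\|_{s-1}\le CT$.

Each $x(\sigma,\cdot)$ is a diffeomorphism. Along the curves $x=\mathrm{const}$ the function $u$ increases at the rate
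\[
\cH-\cH_p\cdot Du=\alpha F^{-2}\big(F^{-2}+\mu^{ab}D_auD_bu\big)^{-1/2}\ge c_0>0,
\]
with $c_0$ independent of $T$. Thus $\Phi=(u,x)$ is a diffeomorphism from $[0,T]\times M$ onto a region containing $[0,\varepsilon]\times M$, where $\varepsilon=c_0T$.

We put $g=\Phi_*\tilde g$ and $\psi=x(0,\cdot)^{-1}$. By (\ref{geom}) and (\ref{label}),
\[
g^{00}=-F(t,N_0(x))^{-2},\qquad g^{0i}=\tilde g^{-1}(du,dx^i)=0 .
\]
Hence $g$ has the required lapse and zero shift. It is vacuum, and its Cauchy data are $(\psi^*\gamma,\psi^*k)$.

Differentiating (\ref{fb}) and (\ref{label}) in $\sigma$, we see by induction that $\partial_\sigma^j(u,Du,f,x)$ is bounded in $H^{s-1-j}$ for $j\le s-1$. So $\Phi$ is bounded in $H^{s-1}([0,T]\times M)$ and lies in a compact subset of $C^{s-3}$. Since $s-1>3$, the inverse of $\Phi$ is also of class $H^{s-1}$, and composition with it preserves this class \cite{EM}. The same holds for $x(0,\cdot)$. This gives the stated regularity.

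If the data converge, (\ref{lip}) and the uniform bounds show that $u$ and $V$, and hence $x$, converge uniformly. By compactness, $\Phi$ and $\tilde g$ converge in $C^{s-3}$. The continuity statement follows.

\medskip
The field equations were used only to produce $\tilde g$. The proof therefore applies with any matter model that has a local existence theorem of the same form. It also applies on a relatively compact open subset $\Omega$ of a non-compact $M$. One doubles a compact neighborhood of $\bar\Omega$ with smooth boundary and extends $A$, $N_0$ and $\beta$ by a partition of unity. Then $\psi$ is an embedding of $\Omega$ close to the inclusion.

For $C^\infty$ data we obtain solutions of every finite order of differentiability, but $\varepsilon$ and $\psi$ may depend on that order.

\section{A condition on the lapse of a vacuum metric}

We now drop (\ref{lapse}). We work with zero shift near the origin of $\mathbb R^4$, write $z=(t,x)$, and set
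\begin{equation}\label{J}
X^i=\epsilon^{ijk}\,\partial_jN\,K_{kl}\bn^lN,\qquad J=X^i\partial_i\partial_tN,
\end{equation}
where $\epsilon^{ijk}$ is the permutation symbol. Thus $J\ne0$ means that $\bn N$, $K\bn N$ and $\bn\partial_tN$ are linearly independent. Under (\ref{lapse}) we have $J=0$.

We shall see that, where $J\neq0$, the lapse of a vacuum metric is almost orthogonal to certain wave packets. We construct them by H\"ormander's method of approximate solutions with complex phase \cite{Ho}. For the nonlinear terms we use the principle, due to Bony \cite{Bo}, that a quadratic remainder is smoother than its factors. M\'etivier \cite{Me} used this principle to prove non-existence for non-hyperbolic Cauchy problems.

Let $h>0$ be a small parameter and put $\omega=h^{-9}(0,-h,1)$. We denote by $\cW^\nu$ the set of families $e^{i\omega\cdot x}a_h(z)$, scalar or tensor valued, with $a_h$ smooth and
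\[
\operatorname{supp}a_h\subset\{|z|\le Ch^2\},\qquad |\partial^ja_h|\le C_jh^{\nu-4j}\quad(j\ge0).
\]
Here $\partial^j$ is any derivative of order $j$. Differentiation maps $\cW^\nu$ into $\cW^{\nu-9}$. Multiplication by a smooth function that is $O(|z|^j)$ maps $\cW^\nu$ into $\cW^{\nu+2j}$.

\begin{lemma}\label{div}
Let $Q$ be a square differential system of order $q$, with smooth coefficients, whose principal symbol is invertible at $(0,dx^3)$. Let $Q_\omega(z)$ be its principal part with $\partial_t$ replaced by $0$ and $\partial_j$ by $i\omega_j$.
\begin{itemize}
\item[(a)] For $\Theta\in\cW^\nu$ and any $\nu'$ there is $U\in\cW^{\nu+9q}$ with $QU-\Theta\in\cW^{\nu'}$ and $U-Q_\omega^{-1}\Theta\in\cW^{\nu+9q+5}$.
\item[(b)] If $U$ lies in some $\cW^{\nu'}$ and $QU\in\cW^\nu$, then $U\in\cW^{\nu+9q}$.
\item[(c)] If $\phi\in C^j$ and $\Theta\in\cW^\nu$, then $\int\phi\,\Theta\,dz=O(h^{\nu+9j})$.
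\end{itemize}
\end{lemma}

\noindent{\it Proof.} The matrix $h^{9q}Q_\omega$ is smooth in $(z,h)$ and invertible near $(0,0)$. So $Q_\omega^{-1}$ raises the index $\nu$ by $9q$, while $Q-Q_\omega$ lowers it by at most $9q-5$. Hence $\mathcal N=Q_\omega^{-1}(Q_\omega-Q)$ raises it by $5$. For (a) take $U=\sum_{j<j_0}\mathcal N^jQ_\omega^{-1}\Theta$ with $j_0$ large. For (b) iterate the identity $U=Q_\omega^{-1}QU+\mathcal NU$. For (c) apply (a) to $Q=\partial_3^j$ and integrate by parts.

\begin{lemma}\label{packet}
Consider a smooth metric with zero shift, polynomial lapse and $J(0)\ne0$. After a linear change of the coordinates $x^i$, there is for every $\nu$ a symmetric tensor $\Theta\in\cW^0$ such that $\Theta^{ij}=0$, $\dv\Theta\in\cW^\nu$, and $\Theta^{00}(0)$ has a nonzero limit as $h\to0$.
\end{lemma}

\noindent{\it Proof.} Let $\varpi=N\sqrt{\det\bar g}$, and write $\varpi\Theta^{00}=-\rho/N$ and $\varpi\Theta^{0i}=g^{ij}\pi_j$. With $\Theta^{ij}=0$ the spacetime divergence is given by
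\begin{equation}\label{cons}
\begin{aligned}
\varpi(\dv\Theta)_j&=\partial_t\pi_j-\rho\,\partial_jN,\\
\varpi(\dv\Theta)_0&=N\partial_t\rho-\partial_i(N^2g^{ij}\pi_j).
\end{aligned}
\end{equation}
Take an integer $L\ge3$ greater than the degree of $N$. The first expression vanishes identically if, for some function $v$,
\[
\rho=h^{3L}\partial_t^Lv,\qquad
\pi_j=h^{3L}\sum_{l=0}^{L-1}(-1)^l(\partial_t^l\partial_jN)\,\partial_t^{L-1-l}v .
\]

Put $Y_l=N^2\bn\partial_t^lN$. Since $\partial_tg^{ij}=2NK^{ij}$,
\[
\partial_tY_0=2N^{-1}(\partial_tN)Y_0+2NKY_0+Y_1 .
\]
The hypothesis $J(0)\ne0$ therefore lets us choose linear coordinates in which, at the origin,
\begin{equation}\label{frame}
Y_0=N\partial_1,\qquad \partial_tY_0=N\partial_2,\qquad Y_1=N\partial_3 .
\end{equation}

We set $t=h^2t'$, $x=h^4x'$, $\cD=h\partial_{t'}=h^3\partial_t$ and $v=e^{i\omega\cdot x}a(t',x')$. The second expression in (\ref{cons}) becomes $h^{-3}e^{i\omega\cdot x}\mathcal Pa$, where
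\[
\mathcal Pa=N\cD^{L+1}a-\sum_{l=0}^{L-1}(-1)^lh^{6+3l}\Big(i\omega_j+h^{-4}\frac{\partial}{\partial x'^j}\Big)\big(Y_l^j\,\cD^{L-1-l}a\big).
\]
By (\ref{frame}), $Y_0^3=O(t^2+|x|)$ and $Y_0^2=N(0)t+O(t^2+|x|)$. It follows that
\[
h^6\omega\cdot Y_0=-N(0)t'+O(h),\qquad h^9\omega\cdot Y_1=N(0)+O(h),
\]
and that $h^{6+3l}\omega\cdot Y_l=O(h^3)$ for $l\ge2$. All these functions are smooth in $(t',x',h)$. Thus
\[
\mathcal P=N(0)(\cD^3+it'\cD+i)\cD^{L-2}+h\mathcal P_1+h^2\mathcal P_2,
\]
where $\mathcal P_1$ is a polynomial in $\cD$, and $\mathcal P_2$ a polynomial in $\cD$ and $\partial_{x'}$, with coefficients smooth in $(t',x',h)$.

The equation $\lambda^3+it'\lambda+i=0$ has a smooth simple root $\lambda(t')$ with $\lambda(0)=i$. Differentiating the equation gives $\lambda'(0)=-1/3$. Let $\varphi$ be the primitive of $\lambda$ vanishing at $0$. On a small interval $|t'|\le\eta$ we then have $\operatorname{Re}\varphi\le-t'^2/12$.

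Conjugation by $e^{\varphi/h}$ replaces $\cD$ by $\lambda+h\partial_{t'}$. The Taylor expansion in $h$ of the conjugated operator therefore has the form
\[
e^{-\varphi/h}\mathcal Pe^{\varphi/h}\sim\sum_{j\ge1}h^j\mathcal T_j,\qquad
\mathcal T_1=N(0)\lambda^{L-2}(3\lambda^2+it')\,\partial_{t'}+c(t',x'),
\]
where the $\mathcal T_j$ are differential operators with smooth coefficients. For $\eta$ small, the coefficient of $\partial_{t'}$ in $\mathcal T_1$ does not vanish. We solve in succession the linear ordinary differential equations
\[
\mathcal T_1B_j=-\sum_{l<j}\mathcal T_{j+1-l}B_l\qquad(j\ge0).
\]
As initial values we take for $B_0(0,\cdot)$ a smooth function supported in $|x'|\le1$ and equal to $1$ at $0$, and $B_j(0,\cdot)=0$ for $j\ge1$. All the $B_j$ are then supported in $|x'|\le1$.

Let $\kappa(t')$ be a cutoff supported in $|t'|<\eta$ and equal to $1$ near $0$, and put $a=\kappa\,e^{\varphi/h}\sum_{j\le j_0}h^jB_j$. Terms containing a derivative of $\kappa$ are exponentially small. A derivative in $t$ costs at most $h^{-3}$ and one in $x$ at most $h^{-4}$. Hence $\rho,\pi_j\in\cW^0$ and $\dv\Theta\in\cW^{j_0-1}$. Moreover $\rho(0)=i^L+O(h)$. Taking $j_0$ large proves the lemma.

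\begin{theorem}\label{gain}
Let $g$ be a vacuum metric of class $C^n$ near the origin, $n\ge12$, with zero shift and $J(0)\ne0$. Put $d=\lfloor n/6\rfloor$. After a linear change of the coordinates $x^i$, there is $\varrho\in\cW^0$ such that $\varrho(0)$ has a nonzero limit and
\begin{equation}\label{orth}
\int N^2\varrho\,dz=O\big(h^{9(n+d)}\big).
\end{equation}
\end{theorem}

\noindent{\it Note.} By comparison with Lemma \ref{div}(c), the lapse behaves against these packets as if it had $d$ more derivatives than the metric.

\medskip\noindent{\it Proof.} Let $\mathring g$ be the metric with zero shift whose lapse $\mathring N$ and spatial metric are the Taylor polynomials of degree $n-1$ of $N$ and $\bar g$. Covariant derivatives and the bilinear integral pairing $\langle\cdot,\cdot\rangle$ refer to $\mathring g$. Put $e=g-\mathring g$ and $E=(e,\partial e,\partial^2e)$. Then
\begin{equation}\label{flat}
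\partial^jE=O(|z|^{n-2-j})\qquad(0\le j\le n-2).
\end{equation}
The Einstein equations read
\begin{equation}\label{exp}
0=\Ric(\mathring g)+\mathcal Le+\mathcal Q(z,E),
\end{equation}
where $\mathcal L$ is the linearized Ricci operator, and $\mathcal Q$ is smooth and vanishes to second order at $E=0$. In particular, the smooth tensor $\Ric(\mathring g)$ is $O(|z|^{n-2})$.

We use the classical identities for the Lichnerowicz operator $\Delta_L$ \cite{Li}. This operator is formally self-adjoint, its principal part is $-\Box$, and
\begin{align*}
(\mathcal Le)_{\alpha\beta}&=\tfrac12(\Delta_Le)_{\alpha\beta}+\nabla_{(\alpha}\big(\dv(e-\tfrac12\mathring g\operatorname{tr}e)\big)_{\beta)},\\
\dv\Delta_LU&=-\Box\dv U+\Ric(\mathring g)*\nabla U+\nabla\Ric(\mathring g)*U,
\end{align*}
where $*$ denotes a sum of contractions. By the first identity, $\mathcal L^*U-\frac12\Delta_LU$ is a linear expression in $\nabla\dv U$.

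Apply Lemma \ref{packet} to $\mathring g$ with $\nu=20n$. The covector $dx^3$ is not null, so Lemma \ref{div}(a) gives a symmetric $U\in\cW^{18}$ with $\frac12\Delta_LU-\Theta\in\cW^{20n}$. The second identity shows that $\Box\dv U\in\cW^{2n}$. By Lemma \ref{div}(b), $\dv U\in\cW^{2n+18}$, and so $\mathcal L^*U-\Theta\in\cW^{2n}$.

We now pair (\ref{exp}) with $U$ and use Lemma \ref{div}(c). The smooth term contributes less than any power of $h$. Since $e\in C^n$, we obtain
\begin{equation}\label{pair}
\langle e,\Theta\rangle=-\langle\mathcal Q(z,E),U\rangle+O(h^{11n}).
\end{equation}
The error is admissible because $11n\ge9(n+d)$.

To estimate the quadratic term, absorb the volume density into $\mathcal Q$. By Lemma \ref{div}(a), the contravariant components of $U$ equal $\partial_3^{n-2}U'$ modulo $\cW^{11n}$, with $U'\in\cW^{9n}$. After $n-2$ integrations by parts we must integrate $U'$ against terms
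\[
(\partial_3^i\partial_E^l\mathcal Q)(z,E)\;\partial_3^{j_1}E\cdots\partial_3^{j_l}E,
\]
where $j_1\ge\dots\ge j_l\ge1$ and $i+j_1+\dots+j_l=n-2$. There are two cases.
\begin{itemize}
\item If $l=0$ or $j_1\le n-2-d$, the term is of class $C^d$. By Lemma \ref{div}(c) it contributes $O(h^{9n+9d})$.
\item Otherwise the term is $O(|z|^{n-1-d})$ by (\ref{flat}). Indeed, for $l=1$ its first factor is $O(|E|)$, and for $l\ge2$ we have $j_2\le d-1$. It contributes $O(h^{9n+2(n-1-d)})$, and $2(n-1-d)\ge9d$ because $n\ge12$.
\end{itemize}
Hence $\langle e,\Theta\rangle=O(h^{9(n+d)})$.

Since $e_{0i}=0$ and $\Theta^{ij}=0$, we have
\[
\langle e,\Theta\rangle=\int(N^2-\mathring N^2)\,\varrho\,dz,\qquad \varrho=\rho/\mathring N .
\]
The term in $\mathring N^2$ is smaller than any power of $h$. This proves (\ref{orth}).

\section{Non-existence for generic lapse}

Theorem \ref{gain} says nothing about metrics with $J=0$. We deal with them by counting Taylor coefficients.

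\begin{lemma}\label{jets}
There is a meagre set $\mathcal J$ in the space of $53$-jets of functions of four variables with the following property. If a vacuum metric of class $C^{53}$ with zero shift has $J=0$ on a non-empty open set, then the $53$-jet of $N$ lies in $\mathcal J$ at every point of some non-empty open subset.
\end{lemma}

\noindent{\it Proof.} After shrinking the open set, one of the following holds throughout it:
\[
\text{(i) }\ \bn N=0;\qquad \text{(ii) }\ X\ne0;\qquad \text{(iii) }\ X=0,\ \bn N\ne0 .
\]
In case (i) the jet of $N$ lies in a proper linear subspace. We adjoin to $\Ric=0$ the equation $J=0$ in case (ii), and the equation $\partial_tX=0$ in case (iii). Either way we have a quasilinear second order system, with no explicit dependence on $z$, for the seven unknowns $\Psi=(N,g_{ij})$. We claim that at each point its principal symbol is injective for some covector $\zeta$.

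If $\zeta$ is not null, the kernel of the symbol of the Ricci tensor consists of the tensors $\zeta\otimes\xi+\xi\otimes\zeta$. If also $\zeta_0\ne0$, those with vanishing $0i$ components are the multiples of the variation
\[
\delta N=-\zeta_0^2/(2N),\qquad \delta g_{ij}=-\zeta_i\zeta_j .
\]
On this variation the symbol of $J$ equals $-\zeta_0^3X^i\zeta_i/(2N)$, which in case (ii) is nonzero for generic $\zeta$. The symbol of $\partial_tX^i$ equals
\[
\frac{\zeta_0^2}{2N}\Big((\zeta_l\bn^lN)\,\epsilon^{ijk}\partial_jN\,\zeta_k+O(\zeta_0)\Big).
\]
In case (iii) this is nonzero if $(\zeta_i)$ is neither parallel nor orthogonal to $(\partial_iN)$ and $\zeta_0\ne0$ is small. Such a $\zeta$ is not null. This proves the claim. Injectivity is an open condition, so $\zeta$ can be taken rational.

For each nonzero rational $\zeta$, fix linear coordinates $(y^0,y')$ with $y^0=\zeta\cdot z$. On the open set of values of $(\Psi,\partial\Psi)$ where the symbol at $\zeta$ is injective, it has a smooth left inverse. There the system implies an equation
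\[
\partial_{y^0}^2\Psi=\mathcal F(\Psi,\partial\Psi,\partial\partial_{y'}\Psi),
\]
with $\mathcal F$ smooth and depending only on $\zeta$ and on the case. By repeated differentiation, the $53$-jet of $N$ is a smooth function of those derivatives of $\Psi$ of order at most $53$ that contain $\partial_{y^0}$ at most once.

There are at most $14\binom{56}{3}$ such derivatives, whereas the space of $53$-jets of $N$ has dimension $\binom{57}{4}=\frac{57}{4}\binom{56}{3}$. The image of this smooth function is thus a countable union of compact sets of measure zero, and so it is meagre. We take for $\mathcal J$ the union of these countably many images and of the subspace from case (i).

\begin{theorem}\label{generic}
Let $\Omega\subset\mathbb R^4$ be an open ball and $\beta$ a smooth shift on $\Omega$. Let $r\ge56$ and $m\ge\frac67r+8$ be integers. For every positive $N\in C^r(\bar\Omega)$ outside a meagre set, there is no vacuum metric of class $C^m$ with lapse $N$ and shift $\beta$ on any non-empty open subset of $\Omega$.
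\end{theorem}

\noindent{\it Note.} Under (\ref{lapse}), with $N_0\in C^r$, Theorem \ref{main} gives a solution of class $C^{r-4}$ for all smooth constrained data. Without (\ref{lapse}), a loss of any fixed number $\ell$ of derivatives is excluded as soon as $r\ge7(\ell+8)$.

\medskip\noindent{\it Proof.} The flow of $-\beta$ gives smooth local coordinates, independent of the metric, in which the shift vanishes. Cover $\Omega$ by countably many coordinate balls of this kind, with closures in $\Omega$. Restriction to such a closed ball is a continuous linear surjection between $C^r$ spaces. It is therefore open, and the inverse image of a meagre set is meagre. So we may suppose $\beta=0$.

Let $z_0\in\Omega$ be a rational point and $j$ a positive integer such that the closed ball $B$ of center $z_0$ and radius $1/j$ lies in $\Omega$. Let $\mathcal E(z_0,j)$ be the set of positive $N\in C^r(\bar\Omega)$ that are the lapse on $B$ of a vacuum metric with zero shift and
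\[
\|g\|_{C^m(B)}\le j,\qquad \bar g\ge j^{-1}\,\mathrm{Id},\qquad |J(z_0)|\ge j^{-1}.
\]
Put $n=m-1$. By Ascoli's theorem, every positive $N$ in the closure of $\mathcal E(z_0,j)$ is the lapse near $z_0$ of a vacuum metric of class $C^n$, with zero shift and $J(z_0)\ne0$. We show that this closure has empty interior.

Place $z_0$ at the origin and choose the integer $q$ with $2q\in\{r+5,r+6\}$. The function $\Gamma=|z|^{2q-4}\log|z|$ is of class $C^r$. If $\Delta_4$ is the Euclidean Laplacian of $\mathbb R^4$, then $\Delta_4^q\Gamma$ is a nonzero multiple of the Dirac measure. The positive functions $N$ of the form
\begin{equation}\label{sing}
N^2=N_1^2+c\,\Gamma,\qquad N_1\in C^\infty(\bar\Omega),\quad c\in\mathbb R\setminus\{0\},
\end{equation}
are dense among the positive functions in $C^r(\bar\Omega)$.

Suppose that one of them lies in the closure of $\mathcal E(z_0,j)$. Theorem \ref{gain} and Lemma \ref{div}(c) then give
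\[
\int\Gamma\varrho\,dz=O\big(h^{9(n+d)}\big),\qquad d=\lfloor n/6\rfloor .
\]
The operator $\Delta_4^q$ remains elliptic after the linear change of coordinates. By Lemma \ref{div}(a) we can write $\varrho=\Delta_4^q\varrho'$ modulo $\cW^{18q+1}$, where $h^{-18q}\varrho'(0)$ has a nonzero limit. Hence $h^{-18q}\int\Gamma\varrho\,dz$ has a nonzero limit, and so $n+d\le2q\le r+6$. But $n\ge\frac67r+7$ implies
\[
n+d\ge(7n-5)/6>r+7 .
\]
This contradiction shows that $\mathcal E(z_0,j)$ is nowhere dense.

Next let $\mathcal E(z_0)$ be the set of $N$ whose $53$-jet at $z_0$ lies in $\mathcal J$. It is meagre, because taking the jet is a continuous linear surjection.

Suppose that $N$ belongs to none of the countably many sets $\mathcal E(z_0,j)$ and $\mathcal E(z_0)$, and that it is the lapse of a $C^m$ vacuum metric with zero shift on some non-empty open set. Then $J$ vanishes at every rational point of that set, hence identically. By Lemma \ref{jets}, the $53$-jet of $N$ lies in $\mathcal J$ at some rational point. This contradicts the choice of $N$ and proves the theorem.

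\medskip
Theorem \ref{generic} does not exclude solutions much less regular than the lapse. In particular, we do not know whether there is a $C^\infty$ lapse that belongs to no smooth vacuum metric with a given smooth shift.

\end{document}
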